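\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{abstract}
Bracci and Gaussier proved that a bounded strongly pseudoconvex domain with $C^3$ boundary, completed by its horosphere boundary, is homeomorphic to its Euclidean closure. We extend this to domains which are locally finite holomorphic pull-backs of convex domains of finite type. Such domains need not be Gromov hyperbolic. We also prove that the horosphere boundary of every smoothly bounded pseudoconvex domain of finite type in $\C^3$ is its Euclidean boundary, and that the horosphere boundary of a Gromov hyperbolic manifold is its Gromov boundary. In the opposite direction, we construct a smooth strictly convex domain in $\C^2$ whose horosphere topology is not Hausdorff.
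\end{abstract}

\title{Horosphere topology of weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Carath\'eodory's prime ends split the boundary study of a conformal map into two parts: the map always extends to an abstract boundary, and that boundary has then to be identified. Bracci and Gaussier \cite{BG} constructed such a boundary for every complete Kobayashi hyperbolic manifold $M$. Given $x\in M$ and a compactly divergent sequence $\{u_n\}$, they consider the horospheres
\[
E_x(\{u_n\},R):=\{z\in M:\limsup_{n\to\infty}[K_M(z,u_n)-K_M(x,u_n)]<\tfrac12\log R\}.
\]
Classes of sequences with non-empty horospheres form the {\sl horosphere boundary} $\partial_HM$. The set $\hat M:=M\cup\partial_HM$ carries a biholomorphically invariant topology (see Section \ref{general}). The main theorem of \cite{BG} identifies $\hat D$ with $\overline D$ when $D$ is a bounded strongly pseudoconvex domain with $C^3$ boundary.

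The central step is to compare the horospheres of two sequences with the same limit $p\in\partial D$. Both lie between the small and the big horospheres at $p$ of Abate \cite{Ab}. Arosio, Fiacchi, Gontard and Guerini \cite{AFGG} showed that small and big horospheres coincide in strongly pseudoconvex domains with $C^2$ boundary and in convex domains of finite type (see also \cite{AF}). They recall there the same question for pseudoconvex domains of finite type. Chandel, Gorai, Maitra and Sarkar \cite{CGMS} extended the method, and applied it to domains which are locally Gromov hyperbolic. However, Edigarian, who proved that pseudoconvex domains of finite type are complete hyperbolic \cite{E1}, also showed \cite{E2} that Gromov hyperbolicity fails, even locally, for
\begin{equation}\label{edig}
\{z\in\C^3:|z_0|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}.
\end{equation}

Our first two results do not require Gromov hyperbolicity. We call a domain {\sl finitely convexifiable} if, near each boundary point, it is the preimage of a smooth convex domain of finite type, of any dimension, under a finite holomorphic map transversal to the boundary (Definition \ref{fc}). Smoothly bounded domains of the form $\{\sum|f_j|^2<1\}$, with $f_j$ holomorphic across the boundary, are finitely convexifiable; \eqref{edig} is one of them. We prove the following (see Theorem \ref{main-fc}):

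\begin{theo}\label{A}
Let $D\subset\C^N$ be a bounded finitely convexifiable domain. Then the identity of $D$ extends to a homeomorphism from $\hat D$ onto $\overline D$. Moreover, big and small horospheres coincide at every boundary point.
\end{theo}

In dimension three the boundary can be identified under finite type alone (see Theorem \ref{main-3}):

\begin{theo}\label{B}
Let $D\subset\C^3$ be a bounded pseudoconvex domain with $C^\infty$ boundary of finite D'Angelo type. Then the identity extends to a continuous bijection $\hat D\to\overline D$ which maps $\partial_HD$ homeomorphically onto $\partial D$. This bijection is a homeomorphism if and only if $\hat D$ is compact.
\end{theo}

The proof of Theorem \ref{B} resolves the Taylor polynomial of a defining function by blowing up points. This produces an ideal which measures the contact of curves with $\partial D$ at $p$. We then show that the generators of this ideal are almost constant on analytic discs close to the boundary. As a result, every geodesic ray ending at $p$ follows the normal.

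For Gromov hyperbolic manifolds the picture is complete (see Theorem \ref{main-G} and Corollary \ref{cor-G}):

\begin{theo}\label{C}
Let $M$ be a complete hyperbolic manifold such that $(M,K_M)$ is Gromov hyperbolic. Then $\partial_HM$ is homeomorphic to the Gromov boundary, and $\hat M$ is the Gromov compactification if and only if it is compact. The identity extends to a homeomorphism $\hat D\to\overline D$ for bounded strongly pseudoconvex domains with $C^2$ boundary, for smoothly bounded pseudoconvex domains of finite type in $\C^2$, and for all bounded Gromov hyperbolic convex domains.
\end{theo}

For $C^2$ strongly pseudoconvex domains and convex domains of finite type, the comparison of horospheres needed here is already in \cite{AFGG}. Finally, finite type cannot be replaced by smoothness and strict convexity (see Theorem \ref{main-ex}):

\begin{theo}\label{Dd}
There exists a bounded convex domain $D\subset\C^2$ with $C^\infty$ boundary, strongly convex at all boundary points but one, such that $\hat D$ is not Hausdorff.
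\end{theo}

These results fall short of the statement one would like, namely $\hat D\cong\overline D$ for every pseudoconvex domain of finite type. We do not know whether $\hat D$ is always compact in Theorem \ref{B}, although Lemma \ref{sharp} gives a sufficient condition. Nor do we know whether Theorem \ref{B} holds in $\C^N$ for $N\ge4$.

The paper is organized as follows. Section \ref{general} reduces the identification of $\hat M$ to three conditions on horofunctions. Section \ref{pull} deals with finitely convexifiable domains and Section \ref{three} with domains in $\C^3$. In Section \ref{gromov} we turn to Gromov hyperbolic manifolds, and Section \ref{example} contains the counterexample.

\section{Admissible sequences, horofunctions and horosphere topology}\label{general}

Let $M$ be a non-compact complete hyperbolic manifold and let $x\in M$. We denote by $k_M$ the Kobayashi metric, with $k_\D(0;1)=1$. The space $(M,K_M)$ is proper and geodesic. Since $K_M$ is the integrated form of $k_M$ \cite{Ro}, lower bounds for $k_M$ can be integrated along geodesics. We set
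\[
b_w(z):=K_M(z,w)-K_M(x,w),\qquad 2(z|w):=K_M(x,z)-b_w(z).
\]
For a sequence $u=\{u_n\}$ we let $h_u:=\limsup_nb_{u_n}$, so that $E_x(u,R)=\{h_u<\frac12\log R\}$.

We recall the definitions of \cite{BG} in this notation. The sequence $u$ is {\sl admissible} if $K_M(x,u_n)\to\infty$ and $\inf h_u=-\infty$. Two admissible sequences are {\sl equivalent} if every horosphere of either one contains a horosphere of the other. The set of classes is $\partial_HM$. A sequence $\{\underline y_m\}\subset\partial_HM$ {\sl converges} to $\underline y\in\partial_HM$ if there are representatives $u^m$ of $\underline y_m$ and $u$ of $\underline y$ with
\begin{equation}\label{conv}
\inf_M\max\{h_{u^m},h_u\}\to-\infty .
\end{equation}
A sequence $\{z_m\}\subset M$ {\sl converges} to $\underline y$ if \eqref{conv} holds for a representative $u$ of $\underline y$ and for some admissible sequences $u^m$ with $h_{u^m}(z_m)\to-\infty$. Convergence to points of $M$ is the usual one. A subset of $\hat M$ is closed if it contains the limits of its convergent sequences.

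Let $\overline M=M\cup\partial M$ be a compactification of $M$, with a distance $d$. A {\sl horofunction at $p\in\partial M$} is a locally uniform limit of functions $b_{w_n}$ with $w_n\to p$. By Ascoli's theorem,
\[
h_p^+:=\limsup_{w\to p}b_w\quad\text{and}\quad h_p^-:=\liminf_{w\to p}b_w
\]
are the pointwise maximum and minimum of the horofunctions at $p$. Their sublevel sets are, respectively, the small and the big horospheres at $p$. We consider three conditions:
\begin{itemize}
\item[(V)] $\limsup_{z\to p,\,w\to q}(z|w)<\infty$ for all distinct $p,q\in\partial M$;
\item[(B)] $h_p^+-h_p^-$ is bounded on $M$ for each $p\in\partial M$;
\item[(C)] $\inf_{q\in\partial M}h_q^-(z)\to-\infty$ as $z\to\partial M$.
\end{itemize}

\begin{lem}\label{vis}
Assume {\rm(V)}.
\begin{enumerate}
\item If $z_m\in M$, $q_m\in\partial M$ and $h^-_{q_m}(z_m)\to-\infty$, then $d(z_m,q_m)\to0$.
\item If $h$ is a horofunction at $p$ and $z\in M$, there is a geodesic ray $\gamma$ from $z$, converging to $p$, with $h(\gamma(t))=h(z)-t$.
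\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $b_w\ge-K_M(x,\cdot)$, we have $K_M(x,z_m)\to\infty$. If the claim fails, we can assume $z_m\to p\in\partial M$ and $q_m\to q\ne p$. Choose $w_m\to q$ in $M$ with $b_{w_m}(z_m)\le0$. Then $2(z_m|w_m)\ge K_M(x,z_m)\to\infty$, against (V).

(2) Let $h=\lim b_{w_n}$, and let $\gamma$ be a subsequential limit of geodesics from $z$ to $w_n$. The identity holds in the limit, and $\gamma(t)\to p$ by (1).
\end{proof}

\begin{prop}\label{crit}
Assume {\rm(V)} and {\rm(B)}.
\begin{enumerate}
\item A sequence is admissible if and only if it converges to a point of $\partial M$. Two admissible sequences are equivalent if and only if they have the same limit.
\item The resulting bijection $\Theta:\hat M\to\overline M$ is continuous, and $\Theta:\partial_HM\to\partial M$ is a homeomorphism.
\item The following are equivalent: $\Theta$ is a homeomorphism; $\hat M$ is compact; {\rm(C)} holds.
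\end{enumerate}
\end{prop}
\begin{proof}
(1) If $u_n\to p$, then $h_p^-\le h_u\le h_p^+$, and $\inf h_p^-=-\infty$ by Lemma \ref{vis}.(2). By (B), sequences converging to $p$ are admissible and mutually equivalent. Conversely, let $u$ be admissible and choose $z_m$ with $h_u(z_m)\to-\infty$. If $p$ is a cluster point of $u$, then $h_p^-\le h_u$, and $z_m\to p$ by Lemma \ref{vis}.(1). Hence $u$ converges to $\lim z_m$. If $v$ is equivalent to $u$, then $h_v(z_m)\to-\infty$ too, so $v$ has the same limit.

(2) Let $u^m$ and $u$ be sequences converging to $p_m$ and $p$ in $\partial M$. We claim that \eqref{conv} holds if and only if $p_m\to p$. If \eqref{conv} holds, there are $z_m$ at which both $h^-_{p_m}$ and $h_p^-$ tend to $-\infty$, and Lemma \ref{vis}.(1) applies. Conversely, let $p_m\to p$ and $A>0$, and choose $z$ with $h_p^+(z)<-A$. Then $b_w(z)<-A$ for all $w$ near $p$, so $h^+_{p_m}(z)\le-A$ for large $m$. This proves the claim.

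By the claim and Lemma \ref{vis}.(1), a sequence in $M$ converging to $\Theta^{-1}(p)$ in the above sense also converges to $p$. Hence $\Theta$ is continuous. Since $\partial_HM$ is closed in $\hat M$, the claim also shows that a subset of $\partial_HM$ is closed exactly when its image is.

(3) Assume (C) and let $z_m\to p\in\partial M$. There are $q_m\in\partial M$ and sequences $u^m$ converging to $q_m$ with $h_{u^m}(z_m)\to-\infty$. By Lemma \ref{vis}.(1), $q_m\to p$. By the claim, $\{z_m\}$ converges to $\Theta^{-1}(p)$. So the two notions of convergence agree, and $\Theta$ is a homeomorphism.

If (C) fails, there are $z_m\to\partial M$ with $h_u(z_m)\ge-C$ for all $m$ and all admissible $u$. Then every subset of $\{z_m\}$ is closed in $\hat M$, and $\hat M$ is not compact.
\end{proof}

Condition (B) will be checked with the next lemma, a quantitative form of the approaching geodesics argument of \cite{AFGG,CGMS}.

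\begin{lem}\label{compare}
Assume {\rm(V)}. Let $p\in\partial M$, $c\ge0$ and $\nu:(0,s_0)\to M$. Suppose that for every geodesic ray $\gamma$ converging to $p$ there is a continuous positive function $s(t)\to0$ with $\limsup_{t\to\infty}K_M(\gamma(t),\nu(s(t)))\le c$. Then $h_p^+-h_p^-\le4c$.
\end{lem}
\begin{proof}
Let $h,h'$ be horofunctions at $p$ and let $g:=h'-h$, which is $2$-Lipschitz. Given $z$, take $\gamma$ as in Lemma \ref{vis}.(2). Since $h'(z)\le h'(\gamma(t))+t$, we have $g(z)\le g(\gamma(t))$. As $s(t)$ takes all small values,
\[
\sup g\le\liminf_{s\to0}g(\nu(s))+2c.
\]
Exchanging $h$ and $h'$ gives $\inf g\ge\limsup_{s\to0}g(\nu(s))-2c$. Since $g(x)=0$, we get $|g|\le4c$.
\end{proof}

For a bounded domain $D$ we take the Euclidean closure as compactification, and we write $\delta(z)$ for the distance from $z$ to $\partial D$. If $\partial D$ is $C^2$, with inner unit normal $n_q$ at $q$, comparison with inscribed balls gives
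\begin{equation}\label{upper}
K_D(x,z)\le\tfrac12\log\tfrac1{\delta(z)}+C,\qquad K_D(q+sn_q,q+s'n_q)\le\tfrac12\big|\log\tfrac s{s'}\big|+C
\end{equation}
for all $z\in D$, all $q\in\partial D$ and all small $s,s'>0$.

\begin{lem}\label{sharp}
Let $D$ be a bounded domain with $C^2$ boundary such that $K_D(x,z)\ge\frac12\log\frac1{\delta(z)}-C$ on $D$. Then $D$ is complete hyperbolic and satisfies {\rm(C)}.
\end{lem}
\begin{proof}
Kobayashi balls are relatively compact. If $z=q+\delta(z)n_q$, letting $w\to q$ along the normal and using \eqref{upper} gives $h_q^-(z)\le\frac12\log\delta(z)+C'$.
\end{proof}

\section{Finitely convexifiable domains}\label{pull}

\begin{defi}\label{fc}
A bounded domain $D\subset\C^N$ is {\sl finitely convexifiable} if for every $p\in\partial D$ there are a neighborhood $U$ of $p$, a bounded convex domain $G$ in some $\C^m$ with $C^\infty$ boundary of finite type, and a holomorphic map $\Phi:U\to\C^m$ such that
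\[
D\cap U=\Phi^{-1}(G),\qquad\Phi^{-1}(\Phi(p))=\{p\},\qquad d(\varrho\circ\Phi)_p\ne0,
\]
where $\varrho$ is a defining function of $G$.
\end{defi}

In particular $\partial D$ is smooth, and $\delta\asymp\delta_G\circ\Phi$ near $p$, where $\delta_G$ is the distance to $\partial G$.

\begin{ex}
Let $f:\Omega\to\C^m$ be holomorphic on a domain $\Omega\subset\C^N$. Assume that $1$ is a regular value of $|f|^2$ and that $D=\{|f|<1\}$ is connected and relatively compact in $\Omega$. The fibers of $f$ over the unit sphere are compact analytic sets, hence finite. So $D$ is finitely convexifiable, with $G$ the unit ball.
\end{ex}

We fix $p,U,G,\Phi$ as in the definition, and a point $o\in G$. We use the following known facts.
\begin{itemize}
\item[(G1)] $(G,K_G)$ is Gromov hyperbolic and its Gromov compactification is $\overline G$ \cite{Zi1,BGZ}. In particular $G$ satisfies (V).
\item[(G2)] $K_G(o,\cdot)+\frac12\log\delta_G$ is bounded, by \eqref{upper} and comparison with half-planes.
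\item[(G3)] There are affine coordinates $(w_0,w')$ centered at $\Phi(p)$, integers $m_j\ge2$ and a defining function of $G$ of the form
\[
\varrho=-\Re w_0+P(w')+o\big(|w_0|+\textstyle\sum_{j\ge1}|w_j|^{m_j}\big).
\]
Here $P\ge0$ is a convex polynomial vanishing on no complex line, and $G_0:=\{\Re w_0>P(w')\}$ is invariant under $\Lambda_s(w):=(sw_0,s^{1/m_1}w_1,s^{1/m_2}w_2,\dots)$. As $s\to0$, the domains $\Lambda_s^{-1}G$ converge to $G_0$ and their Kobayashi distances converge locally uniformly. See \cite{Yu}, \cite{Zi1} and \cite[Section 5]{AFGG}.
\end{itemize}

We begin by constructing analytic discs. The following lemma is used in Section \ref{three} as well.

\begin{lem}\label{arcs}
Let $F_1,\dots,F_k$ be holomorphic near $0\in\C^n$ and let $\epsilon\in(0,1)$. There is $C_\epsilon$ such that, for every $y$ close enough to $0$, some holomorphic map $\psi:\D\to\C^n$ satisfies
\[
\psi(0)=0,\quad\psi(\epsilon)=y,\quad|\psi|\le C_\epsilon|y|,\quad|F_j\circ\psi|\le C_\epsilon|F_j(y)|\quad(1\le j\le k).
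\]
\end{lem}
\begin{proof}
Add the coordinate functions to the list and discard the functions which vanish identically. By Hironaka's theorem \cite{Hi}, there is a proper surjective holomorphic map $\pi$ from a manifold onto a neighborhood of $0$ with the following property. Each $\xi\in\pi^{-1}(0)$ is the center of a coordinate polydisc $\{\|\lambda\|_\infty<1\}$ on which every $F_j\circ\pi$ is a monomial times a function bounded away from $0$ and $\infty$. Finitely many of the sets $\{\|\lambda\|_\infty<\epsilon\}$ cover the preimage of a neighborhood of $0$. For $y=\pi(\lambda)$ with $\lambda$ in one of them, take $\psi(\zeta):=\pi(\zeta\lambda/\epsilon)$.
\end{proof}

\begin{lem}\label{local}
There is $\alpha>0$ such that, for $z\in D$ near $p$,
\begin{equation}\label{loc1}
k_G(\Phi(z);d\Phi_z(v))\le(1+C\delta(z)^\alpha)\,k_D(z;v).
\end{equation}
Moreover, for every small ball $V$ centered at $p$ there is $C_V$ such that, for $z\in D$ near $p$,
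\begin{equation}\label{loc2}
K_D(z,D\setminus V)\ge\tfrac12\log\tfrac1{\delta(z)}-C_V.
\end{equation}
\end{lem}
\begin{proof}
Royden's localization lemma \cite{Ro} gives
\begin{equation}\label{roy}
k_G(\Phi(z);d\Phi_z(v))\le k_{D\cap U}(z;v)\le\coth K_D(z,D\setminus U)\cdot k_D(z;v).
\end{equation}
Let $V\Subset U$ and $\mu(z):=K_G(\Phi(z),G\cap\Phi(\partial V))$. The compact set $\Phi(\partial V)$ does not contain $\Phi(p)$. By (G1) and (G2), $\mu\ge\frac12\log\frac1\delta-C$ near $p$. By (G2), $\mu\le\frac12\log\frac1\delta+C$ on $D\cap V$.

Since $D$ is bounded, the factor $\coth K_D(z,D\setminus U)$ is at most some $C_1$ on $D\cap V$. Hence $K_D(z,D\setminus U)\ge\mu(z)/C_1$. Inserting this in \eqref{roy} yields \eqref{loc1}.

Now take $V$ so small that \eqref{loc1} holds on $D\cap V$. There $\delta^\alpha\le Ce^{-2\alpha\mu}$. So every curve in $D$ from $z$ to $\partial V$ has Kobayashi length at least $\int_0^{\mu(z)}(1+Ce^{-2\alpha s})^{-1}ds\ge\mu(z)-C'$, and \eqref{loc2} follows.
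\end{proof}

\begin{cor}\label{VC}
$D$ is complete hyperbolic, satisfies {\rm(V)} and {\rm(C)}, and $K_D(x,\cdot)+\frac12\log\delta$ is bounded.
\end{cor}
\begin{proof}
By \eqref{loc2} and the compactness of $\partial D$, Lemma \ref{sharp} applies. If $V,V'$ are disjoint balls around two boundary points, then $K_D(z,w)\ge K_D(z,D\setminus V)+K_D(w,D\setminus V')$ for $z\in D\cap V$ and $w\in D\cap V'$. So (V) follows from \eqref{loc2} and \eqref{upper}.
\end{proof}

\begin{lem}\label{graph}
If $g$ is holomorphic on $\{\Re\zeta>0\}$ and $P(g(\zeta))<\Re\zeta$, then $g$ is constant.
\end{lem}
\begin{proof}
The set $Z:=\{P=0\}$ is convex and algebraic, hence a real linear subspace. By convexity, $P$ is invariant under translation by $Z$, and for each $\epsilon>0$ we have $\operatorname{dist}(\cdot,Z)\le\epsilon+C_\epsilon P$.

Let $L$ be a complex linear form with $\Re L=0$ on $Z$. Then $|\Re L(g(\zeta))|\le\epsilon+C'_\epsilon\Re\zeta$ for every $\epsilon$. By reflection and Liouville's theorem, $L\circ g$ is affine. The common kernel of such forms is a complex subspace of $Z$, hence trivial. So $g$ is affine.

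The polynomial $P\circ g$ is now non-negative on $\C$ and at most $\Re\zeta$ on the half-plane, so it vanishes. Since $Z$ contains no complex line, $g$ is constant.
\end{proof}

By transversality we can use $z_0:=\Phi_0$ as the first of a system of coordinates $(z_0,z')$ centered at $p$. We let $\nu(s):=(s,0)$.

\begin{prop}\label{rays-fc}
If $\gamma$ is a geodesic ray in $D$ converging to $p$, there is $a>0$ such that $K_D(\gamma(t),\nu(ae^{-2t}))\to0$.
\end{prop}
\begin{proof}
Let $\sigma:=\Phi\circ\gamma$, defined for large $t$. By Corollary \ref{VC}, $\delta(\gamma(t))\asymp e^{-2t}$. So (G2) and \eqref{loc1} give, for $t<t'$,
\begin{equation}\label{almost}
t'-t-C\le K_G(\sigma(t),\sigma(t'))\le t'-t+Ce^{-2\alpha t}.
\end{equation}
Thus $\sigma$ and $t\mapsto(e^{-2t},0)$ are quasi-geodesic rays in $G$ with the same endpoint. By (G1) and (G2), $K_G(\sigma(t),(e^{-2t},0))$ is bounded.

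The coordinate $w_0$ maps $G$ into the right half-plane. Hence $\beta(t):=t+\frac12\log\Re\sigma_0(t)$ is bounded, and by \eqref{almost} it satisfies $\beta(t')\ge\beta(t)-Ce^{-2\alpha t}$. So $\beta$ converges, and $\Re\sigma_0(t)\sim s(t):=ae^{-2t}$ for some $a>0$. We claim that
\begin{equation}\label{scale}
\Lambda_{s(t)}^{-1}\sigma(t)\to(1,0).
\end{equation}

Let $t_n\to\infty$. By (G3) and \eqref{almost}, a subsequence of the curves $\tau\mapsto\Lambda^{-1}_{s(t_n)}\sigma(t_n+\tau)$ converges to a $1$-Lipschitz curve $\omega:\R\to G_0$. We have $\Re\omega_0(\tau)=e^{-2\tau}$, and $\omega(\tau)$ is at bounded Kobayashi distance from $(e^{-2\tau},0)$. In particular $\omega(\tau)\to0$ as $\tau\to+\infty$. Since $\omega_0$ is $1$-Lipschitz into the half-plane, it follows that $\omega_0(\tau)=e^{-2\tau}$.

So $w_0$ preserves the distance between any two points of $\omega$. These two points lie on a complex geodesic of $G_0$ \cite[Lemma 3.3]{BS}. By the Schwarz--Pick lemma, this complex geodesic is a graph $\zeta\mapsto(\zeta,g(\zeta))$ over the half-plane, and $g$ is constant by Lemma \ref{graph}. Hence the $w'$-component of $\omega$ is constant, and so it is zero. This proves \eqref{scale}.

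Let $F_j(z'):=\Phi_j(0,z')$ for $j\ge1$, so that $\Phi_j=F_j+O(|z_0|)$. Write $\gamma(t)=(\gamma_0(t),y(t))$. By \eqref{scale}, $\gamma_0(t)/s(t)\to1$ and $|F_j(y(t))|^{m_j}=o(s(t))$. Fix $\epsilon$, and let $\psi$ be given by Lemma \ref{arcs} for $y=y(t)$. By (G3), on the disc $(\gamma_0(t),\psi)$ we have $\varrho\circ\Phi=-s(t)+o(s(t))$. So this disc lies in $D$ for large $t$, and
\[
K_D(\gamma(t),(\gamma_0(t),0))\le K_\D(0,\epsilon).
\]
Finally, $K_D((\gamma_0(t),0),\nu(s(t)))\to0$, because $|\gamma_0(t)-s(t)|=o(s(t))$ and $\delta(\nu(s))\asymp s$. As $\epsilon$ is arbitrary, we are done.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{theo}\label{main-fc}
Let $D$ be a bounded finitely convexifiable domain. Then $h_p^+=h_p^-$ for every $p\in\partial D$, and $\Theta:\hat D\to\overline D$ is a homeomorphism.
\end{theo}
\begin{proof}
By Proposition \ref{rays-fc}, Lemma \ref{compare} applies with $c=0$. So (B) holds, and we conclude by Corollary \ref{VC} and Proposition \ref{crit}.
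\end{proof}

\section{Pseudoconvex domains of finite type in $\C^3$}\label{three}

In this section $D\subset\C^3$ is a bounded pseudoconvex domain with $C^\infty$ boundary of finite D'Angelo type. We use the following facts.
\begin{itemize}
\item[(F1)] There are a smooth defining function $r$ and $\eta\in(0,1)$ such that $-(-r)^\eta$ is plurisubharmonic on $D$ \cite{DF}.
\item[(F2)] $D$ is complete hyperbolic, and $k_D(z;v)\ge c|v|\delta(z)^{-\kappa}$ for some $c,\kappa>0$ \cite[Theorem 1.1 and Proposition 3.1]{E1}; see also \cite{Cho}.
\item[(F3)] By (F2), \eqref{upper} and \cite[Theorem 1.4]{BZ}, the geodesics joining small neighborhoods of two distinct boundary points all meet a fixed compact set. Hence (V) holds.
\end{itemize}

Fix $p\in\partial D$, an integer $\Delta$ bounding the type at $p$, and an integer $\ell>\Delta$. We absorb the pure terms of the Taylor polynomial of $r$ into one coordinate. This gives holomorphic coordinates $(z_0,z')\in\C\times\C^2$, centered at $p$, in which
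\begin{equation}\label{normal}
r=-\Re z_0+\phi(z')+O(|z_0||z|+|z'|^\ell).
\end{equation}
Here $\phi$ is a real polynomial of degree at most $\ell$ without pluriharmonic terms. For every non-constant holomorphic germ $g:(\C,0)\to(\C^2,0)$ we have
\begin{equation}\label{type}
\ord(\phi\circ g)\le\Delta\ord g.
\end{equation}
The polynomial $\phi$ need not be plurisubharmonic, but its scaling limits are.

\begin{lem}\label{psh}
Let $g_n$ be holomorphic maps from an open set into $\C^2$ and let $t_n\to0^+$. If $|g_n|^\ell/t_n\to0$ and $\phi\circ g_n/t_n\to Q$ locally uniformly, then $Q$ is plurisubharmonic.
\end{lem}
\begin{proof}
Work on a relatively compact open subset and let $R>\sup|Q|$. By \eqref{normal}, $r(t_nR,g_n)/t_n\to Q-R<0$. By (F1), $-(R-Q)^\eta$ is plurisubharmonic. Now $R^{1-\eta}(R^\eta-(R-Q)^\eta)\to\eta Q$ as $R\to\infty$.
\end{proof}

\subsection{Resolution of the Taylor polynomial}
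The valuative viewpoint of this subsection is close to that of Favre and Jonsson \cite{FJ}. Leading terms of $\phi$ are also the basis of the bumping constructions of \cite{BSt}.

A {\sl model} is a composition $\pi:X\to\C^2$ of finitely many point blow-ups over $0$, at least one. The set $\mathcal S:=\pi^{-1}(0)$ is a union of smooth rational curves crossing at nodes. Let $S$ be one of these curves, given by $\{\lambda_1=0\}$ in local coordinates $(\lambda_1,\lambda_2)$.

The {\sl leading term} along $S$ of a real-analytic function is its homogeneous part of lowest degree in $(\lambda_1,\bar\lambda_1)$. It is a function on the normal bundle $N_S$. We denote by $Q_S$ the leading term of $\phi\circ\pi$ and by $a_S$ its degree, and we set $A:=\sum a_SS$. The usual charts of the blow-ups provide a {\sl polynomial chart} for $S$. By this we mean coordinates as above, valid near all but finitely many points of $S$, in which $\pi$ is a polynomial map on $\C^2$. In such a chart, $Q_S$ is a polynomial divisible by $|\lambda_1|^2$.

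Let $m_S$ be the order of $\pi$ along $S$. Applying \eqref{type} to a generic transversal gives
\begin{equation}\label{aS}
a_S\le\Delta m_S.
\end{equation}
So Lemma \ref{psh}, with $g_n=\pi(\lambda_1/n,\lambda_2)$ and $t_n=n^{-a_S}$, shows that $Q_S$ is plurisubharmonic.

The mean of $Q_S$ over $\arg\lambda_1$ has the form $|\lambda_1|^{a_S}q_S(\lambda_2)$. A non-zero homogeneous subharmonic polynomial on $\C$ without harmonic terms has positive means. Hence $q_S\ge0$, and $q_S$ vanishes only where $Q_S(\cdot,\lambda_2)\equiv0$. Since $|\lambda_1|^{a_S}q_S(\lambda_2)$ is plurisubharmonic, $\log q_S$ is subharmonic. In a polynomial chart the zero set of $q_S$ is therefore polar and real algebraic, hence finite.

\begin{defi}
A point $\xi\in\mathcal S$ is {\sl good} if
\begin{equation}\label{good}
\phi\circ\pi=P(y)+o(|y|^d)\quad\text{at }\xi,
\end{equation}
where $P$ is a subharmonic, non-harmonic, homogeneous polynomial of degree $d$ on $\C$, and $y$ is a holomorphic germ vanishing at $\xi$ whose zero set lies in $\mathcal S$. Otherwise $\xi$ is {\sl bad}.
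\end{defi}

Since $|P(y)|\ge c|y|^d$ on a sector, \eqref{good} implies that $y^d$ is a local equation of $A$. A point of $S$ which is not a node, and at which $q_S\ne0$, is good with $y=\lambda_1$. So every model has finitely many bad points.

\begin{prop}\label{resolve}
There is a model without bad points.
\end{prop}
\begin{proof}
Blow up all bad points, and repeat. If this never stops, K\"onig's lemma gives bad points $\xi_1,\xi_2,\dots$, each lying on the exceptional curve of the previous one.

Pencils and curves on a smooth surface are resolved by finitely many point blow-ups. So, for non-zero polynomials $H$ and $H'$, one of $H/H'$ and $H'/H$ is regular at $\xi_i$ for large $i$, with a value independent of $i$. Moreover, $H\circ\pi$ has normal crossings at $\xi_i$ for large $i$.

By Gaussian elimination, the polynomials of degree at most $\ell$ vanishing at $0$ have a basis $H_1,H_2,\dots$ such that each $H_{j+1}/H_j$ vanishes at $\xi_i$ for large $i$. Write $\phi=\sum c_{jk}H_j\overline{H_k}$. For large $i$, there are coordinates $\lambda$ centered at $\xi:=\xi_i$ in which $H_j\circ\pi=e_j\lambda^{\alpha_j}$. Here the $e_j$ are units, the $\alpha_j\in\N^2\setminus\{0\}$ are distinct, and any two of the sums $\alpha_j+\alpha_k$ are comparable componentwise. Let $\alpha$ be the least such sum with $c_{jk}\ne0$. Then
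\[
\phi\circ\pi=Q+O(|\lambda||\lambda^\alpha|),\qquad Q:=\sum_{\alpha_j+\alpha_k=\alpha}c_{jk}e_j(0)\overline{e_k(0)}\,\lambda^{\alpha_j}\bar\lambda^{\alpha_k}.
\]
The monomials in $Q$ are distinct, so $Q\ne0$. By \eqref{type} on a generic line through $\xi$, we have $|\alpha|\le\Delta\ord_\xi\pi$. Lemma \ref{psh}, with $g_n=\pi(\lambda/n)$ and $t_n=n^{-|\alpha|}$, shows that $Q$ is plurisubharmonic on $\C^2$.

Write $\lambda^\alpha=y^d$, where $y$ is a monomial with coprime exponents. The curves $\{y=c\}$, $c\ne0$, are copies of $\C^*$ or $\C$. Since $|Q|\le C|y|^d$, the function $Q$ is bounded and subharmonic on them, hence constant. So only exponents $\alpha_j$ proportional to $\alpha$ occur, and $Q=P(y)$. The polynomial $P$ is non-zero, homogeneous and subharmonic, and it has no harmonic terms.

Finally, $\phi\circ\pi$ vanishes on $\{y=0\}$, so $\{y=0\}\subset\mathcal S$ by \eqref{type}. Thus $\xi$ is good, a contradiction.
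\end{proof}

From now on we fix a model without bad points.

\begin{prop}\label{ideal}
There is a polynomial map $F:\C^2\to\C^k$ such that the components of $F\circ\pi$ generate $\mathcal O_X(-A)$ along $\mathcal S$. In particular $F(0)=0$, and $|\phi|+|z'|^\Delta\le C|F|$ near $0$.
\end{prop}
\begin{proof}
Let $S$ be a component of $\mathcal S$. By \eqref{good}, $q_S$ is positive off the nodes, and $q_S\asymp|\lambda_2|^{a_{S'}}$ at a node where $S$ meets $S'=\{\lambda_2=0\}$. There the function $\log q_S-a_{S'}\log|\lambda_2|$ is bounded, so it extends subharmonically.

Thus the mean of $Q_S$ defines a metric on $\mathcal O_X(A)|_S$ which is locally of the form $|\cdot|\,e^\varphi$, with $\varphi$ bounded and subharmonic. Such a metric has non-positive curvature, so $A\cdot S\le0$.

On a model, a line bundle with non-negative degree on every exceptional curve is generated along $\mathcal S$ by global sections \cite[Theorem 12.1]{Li}. This gives $F$. The inequality follows from \eqref{good} and \eqref{aS}.
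\end{proof}

\subsection{Analytic discs close to the boundary}
The next lemma is the key point. Its second case uses polarization, as in \cite{DA}.

\begin{lem}\label{rigid}
Let $W\subset\C$ be a domain, let $t_n\to0^+$, and let $g_n:W\to\C^2$ be holomorphic. Assume that $g_n\to0$ and $F\circ g_n/t_n\to w$ locally uniformly, and that $\phi\circ g_n/t_n$ converges almost everywhere to a harmonic function $u$. Then $w$ and $u$ are constant.
\end{lem}
\begin{proof}
If $w\equiv0$, then $u\equiv0$. Otherwise we can shrink $W$ to a small disc and assume that $w_1$ has no zeros on $\overline W$. For large $n$, the map $g_n$ then lifts to $\tilde g_n:W\to X$.

The map $[F\circ\pi]$, with values in $\mathbb P^{k-1}$, extends holomorphically across $\mathcal S$. The cluster points of $\{\tilde g_n(\zeta)\}$ lie in $\mathcal S$, in the fiber of this map over $[w(\zeta)]$.

{\sl Case 1: $[w]$ is constant.} The fiber $Z\subset\mathcal S$ over $[w]$ is a finite union of components and points. Near $Z$, the function $F_1\circ\pi$ is an equation of $A$. So at each $\xi\in Z$ we can arrange that $y^d=F_1\circ\pi$ in \eqref{good}. We claim that finitely many polynomials $P$ then suffice for all $\xi\in Z$.

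Let $S\subset Z$ be a component, let $S^\circ$ be $S$ minus its nodes, and let $F_{1,S}$ be the leading term of $F_1\circ\pi$. At $\xi\in S^\circ$ we take $d=a_S$. Then $P$ is the restriction of $Q_S$ to the fiber of $N_S$ over $\xi$, written in the coordinate $y$. Over $S^\circ$, each level curve $\{F_{1,S}=c\}$ with $c\ne0$ is a finite unramified covering of $S^\circ$. Its components are therefore compact Riemann surfaces minus finite sets. On them $Q_S$ is subharmonic and bounded, hence constant. So $P$ does not change when $y$ is continued along a path in $S^\circ$. This proves the claim.

For almost every $\zeta$, pass to a subsequence along which $\tilde g_n(\zeta)$ converges. By \eqref{good}, $u(\zeta)=P(\omega)$ for one of these polynomials $P$ and some root $\omega$ of $\omega^d=w_1(\zeta)$. Hence, for a fixed $P$ and a fixed holomorphic root $\omega$ of $w_1$, the identity $u=P\circ\omega$ holds on a set of positive measure. By analyticity it holds on $W$. Since $P$ is harmonic on no open set, $\omega$ is constant. So $w$ and $u$ are constant.

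{\sl Case 2: $[w]$ is not constant.} We derive a contradiction. Choose $\zeta_0$ such that the fiber of $\mathcal S$ over $[w(\zeta_0)]$ is finite, contains no node, and is covered by the polynomial charts. Shrink $W$ around $\zeta_0$. For large $n$, the connected set $\tilde g_n(W)$ lies in a small neighborhood of a single point of that fiber. Passing to a subsequence, we can assume that this point is fixed; let $S$ be its component.

Near this point $|F\circ\pi|\asymp|\lambda_1|^{a_S}$ in the polynomial chart. So a subsequence of $(t_n^{-1/a_S}\lambda_1,\lambda_2)\circ\tilde g_n$ converges to a holomorphic map $g:W\to\C^2$. It satisfies
\[
F_S\circ g=w,\qquad Q_S\circ g=u,
\]
where $F_S$ is the leading term of $F\circ\pi$. In particular, the second component of $g$ is not constant.

Write $Q_S(\lambda)=\tilde Q(\lambda,\bar\lambda)$, with $\tilde Q$ a polynomial, and $u=h+\bar h$, with $h$ holomorphic. Polarizing, we get
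\begin{equation}\label{polar}
\tilde Q(g(\zeta),\overline{g(\zeta')})=h(\zeta)+\overline{h(\zeta')}.
\end{equation}
So the polynomials $\tilde Q(\cdot,\overline{g(\zeta')})-\tilde Q(\cdot,\overline{g(\zeta_0)})$ are constant on $g(W)$. They also vanish on $\{\lambda_1=0\}$. If $g(W)$ were Zariski dense in $\C^2$, they would vanish identically. Then $\tilde Q$ would not depend on its second argument, which is absurd.

Hence $g(W)$ lies in an irreducible algebraic curve $\Gamma$. By \eqref{polar} and analytic continuation, $Q_S=\Re H$ on $\Gamma$ for a holomorphic polynomial $H$. The map $F_S$ is not constant on $\Gamma$, so it has a pole at some point of the smooth compact model $\overline\Gamma$. Let $\tau$ be a coordinate centered at this pole. Let $\xi$ be the image of the pole under the map $\overline\Gamma\to S$ induced by the projection $N_S\to S$.

Take $y$ and $P$ from \eqref{good} at $\xi$, and let $y_S$ be the leading term of $y$. Taking leading terms in \eqref{good}, we see that
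\[
Q_S=P(y_S)+o(|y_S|^d),\qquad|F_S|\asymp|y_S|^d
\]
as the base point tends to $\xi$. So $y_S$ has a pole at $\tau=0$, say $y_S\sim c\tau^{-j}$ with $c\ne0$ and $j\ge1$. It follows that $s^{jd}\,\Re H(s\tau)\to P(c\tau^{-j})$ locally uniformly on $\C^*$ as $s\to0^+$. Thus $P$ is harmonic, a contradiction.
\end{proof}

Let $\Psi(z):=(z_0,F(z'))$. Near $p$ this map vanishes only at $p$. By \eqref{normal} and Proposition \ref{ideal},
\begin{equation}\label{rPsi}
r=-\Re z_0+\phi(z')+o(|\Psi|),\qquad|\phi|\le C|F|.
\end{equation}

\begin{prop}\label{slow}
For every $\epsilon>0$ there is $\theta>0$ such that
\[
|d\Psi_z(v)|\le\epsilon\,|\Psi(z)|\,k_D(z;v)
\]
for all $v$ and all $z\in D$ with $|z|<\theta$ and $\delta(z)<\theta|\Psi(z)|$.
\end{prop}
\begin{proof}
We first make an observation. Let $f_n:W\to D$ be holomorphic maps on a domain $W\subset\C$ containing $0$, and let $t_n\to0^+$. Assume that $f_n\to p$ and $\Psi\circ f_n/t_n\to(w_0,w)$ locally uniformly. We claim:
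\begin{equation}\label{obs}
\text{if $W=\C$, or if $r(f_n(0))/t_n\to0$, then $(w_0,w)$ is constant.}
\end{equation}
(The maps $f_n$ need only be defined on open sets exhausting $W$.)

Indeed, by (F1) and \eqref{rPsi}, the functions $(-r\circ f_n/t_n)^\eta$ are positive, superharmonic and locally uniformly bounded. A subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a superharmonic function $\sigma\ge0$. If $W=\C$, then $\sigma$ is constant by Liouville's theorem. In the other case $\sigma\equiv0$ by the mean value inequality. By \eqref{rPsi}, $\phi\circ f_n/t_n$ then converges almost everywhere to the harmonic function $\Re w_0-\sigma^{1/\eta}$. So \eqref{obs} follows from Lemma \ref{rigid}.

Suppose now that the proposition fails. Then there are holomorphic maps $f_n:\D\to D$ such that, with $t_n:=|\Psi(f_n(0))|$,
\[
f_n(0)\to p,\qquad r(f_n(0))/t_n\to0,\qquad|(\Psi\circ f_n)'(0)|\ge\epsilon t_n.
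\]
Every limit of $\{f_n\}$ maps into $\partial D$, by (F1) and the maximum principle, and so is constant by finite type. Hence $f_n\to p$ locally uniformly. Let $u_n:=\log(1+|\Psi\circ f_n|^2/t_n^2)$.

If $\nabla u_n$ is uniformly bounded on $\{|\zeta|<1/2\}$, then a subsequence of $\Psi\circ f_n/t_n$ converges there to a non-constant map. This contradicts \eqref{obs}.

Otherwise we use Brody's reparametrization. Choose $\zeta_n$ maximizing $(\frac34-|\zeta|)|\nabla u_n(\zeta)|$ on $\{|\zeta|\le\frac34\}$. Compose $f_n$ and $u_n$ with $\zeta\mapsto\zeta_n+\zeta/|\nabla u_n(\zeta_n)|$, obtaining $\tilde f_n$ and $\tilde u_n$. Along a subsequence, $|\nabla\tilde u_n|\le2$ on discs exhausting $\C$, and $|\nabla\tilde u_n(0)|=1$. Set
\[
\tilde t_n:=\big(t_n^2+|\Psi(\tilde f_n(0))|^2\big)^{1/2},\qquad\Psi_n:=\Psi\circ\tilde f_n/\tilde t_n.
\]
Then $\tilde t_n\to0$ and $\tilde u_n-\tilde u_n(0)=\log(t_n^2/\tilde t_n^2+|\Psi_n|^2)$. Therefore $|\Psi_n(\zeta)|\le e^{|\zeta|}$ and $1\le2|\Psi_n'(0)|$. So a subsequence of $\{\Psi_n\}$ has a non-constant entire limit, again against \eqref{obs}.
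\end{proof}

\subsection{Geodesic rays}
Let $\nu(s):=(s,0)$. We use repeatedly that $k_D(z;v)\le|v|/\delta(z)$ and $\delta\asymp-r$. For instance, there is $C_0$ such that $K_D(\nu(s),\nu(s'))\le C_0|\log(s/s')|$ for small $s,s'>0$.

\begin{lem}\label{tube}
For every $\theta>0$ there is $c_\theta$ such that $K_D(z,\nu(|\Psi(z)|))\le c_\theta$ for all $z\in D$ near $p$ with $\delta(z)\ge\theta|\Psi(z)|$.
\end{lem}
\begin{proof}
Let $t:=|\Psi(z)|$ and let $B\ge2$ be a constant. Near $p$, the function $r$ decreases with $\Re z_0$. So the segment from $z$ to $(z_0+Bt,z')$ has Kobayashi length at most $CB/\theta$.

Let $\psi$ be given by Lemma \ref{arcs} for $F$, $y=z'$ and $\epsilon=1/2$. By \eqref{rPsi}, on the disc $(z_0+Bt,\psi)$ we have $r\le-(B-1)t+Ct+o(t)$, with $C$ independent of $B$. We fix $B$ so large that this disc lies in $D$ for $z$ near $p$. Then $K_D((z_0+Bt,z'),(z_0+Bt,0))\le K_\D(0,1/2)$.

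Finally, $-r\ge t/2$ on the segment from $(z_0+Bt,0)$ to $\nu(t)$. So this segment has bounded Kobayashi length as well.
\end{proof}

\begin{prop}\label{rays-3}
There is $c_p$ such that every geodesic ray $\gamma$ converging to $p$ satisfies $K_D(\gamma(t),\nu(|\Psi(\gamma(t))|))\le c_p$ for large $t$.
\end{prop}
\begin{proof}
Fix $\epsilon<\min\{1/(2C_0),2\kappa\}$ and take $\theta$ from Proposition \ref{slow}. Let $s(t):=|\Psi(\gamma(t))|$, and let $I$ be the open set of large times $t$ for which $\delta(\gamma(t))<\theta s(t)$. On each component of $I$, the function $\log s$ is $\epsilon$-Lipschitz.

By \eqref{upper}, $\delta(\gamma(t))\le Ce^{-2t}$. Integrating (F2), we get $s(t)\le C|\gamma(t)-p|\le C'e^{-2\kappa t}$. Since $\epsilon<2\kappa$, the set $I$ contains no half-line.

Let $(t_1,t_2)$ be a component of $I$ with $t_1$ large. Applying Lemma \ref{tube} at both ends, we find
\[
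t_2-t_1=K_D(\gamma(t_1),\gamma(t_2))\le2c_\theta+C_0\epsilon(t_2-t_1).
\]
Thus $t_2-t_1\le4c_\theta$. For $t\in[t_1,t_2]$, the triangle inequality through $\gamma(t_1)$ and $\nu(s(t_1))$ gives $K_D(\gamma(t),\nu(s(t)))\le7c_\theta$. For large $t\notin I$, Lemma \ref{tube} applies directly.
\end{proof}

We have now all we need for Theorem \ref{B}.

\begin{theo}\label{main-3}
Let $D\subset\C^3$ be a bounded pseudoconvex domain with $C^\infty$ boundary of finite type. Then $D$ satisfies {\rm(V)} and {\rm(B)}, so all conclusions of Proposition \ref{crit} hold. In particular, $\Theta$ is a homeomorphism if $K_D(x,\cdot)+\frac12\log\delta$ is bounded from below.
\end{theo}
\begin{proof}
Condition (V) is (F3). Condition (B) follows from Proposition \ref{rays-3} and Lemma \ref{compare}. The last assertion follows from Lemma \ref{sharp}.
\end{proof}

\section{Horosphere topology and Gromov topology}\label{gromov}

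We refer to \cite[Chapter III.H]{BH} for Gromov hyperbolic spaces. In such a space, horofunctions at the same boundary point are well known to differ by a bounded amount. We recall the argument in the next proof.

\begin{theo}\label{main-G}
Let $M$ be a non-compact complete hyperbolic manifold such that $(M,K_M)$ is Gromov hyperbolic. Then the Gromov compactification satisfies {\rm(V)} and {\rm(B)}, so all conclusions of Proposition \ref{crit} hold. It satisfies {\rm(C)} if all points of $M$ are within a fixed distance of geodesic rays from $x$.
\end{theo}
\begin{proof}
Two divergent sequences whose Gromov products tend to infinity have the same cluster points. This gives (V).

By hyperbolicity, there is $c$ with $(z|w)\ge\min\{(z|w'),(w|w')\}-c$. Fix $z$. For $w,w'$ close enough to $p\in\partial M$ we have $(w|w')>K_M(x,z)\ge(z|w')$. Hence $b_w(z)\le b_{w'}(z)+2c$, and (B) holds.

Finally, if $z$ is within distance $C$ of a geodesic ray from $x$ to $q$, then $h_q^-(z)\le-K_M(x,z)+2C$.
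\end{proof}

\begin{cor}\label{cor-G}
The identity extends to a homeomorphism $\hat D\to\overline D$ for a bounded domain $D$ in each of the following cases:
\begin{enumerate}
\item $D$ is strongly pseudoconvex with $C^2$ boundary;
\item $D\subset\C^2$ is pseudoconvex with $C^\infty$ boundary of finite type;
\item $D$ is convex and $(D,K_D)$ is Gromov hyperbolic.
\end{enumerate}
\end{cor}
\begin{proof}
In these cases $D$ is Gromov hyperbolic and its Gromov compactification is $\overline D$, by \cite{BB}, \cite{Fi} and \cite{BGZ} respectively. It remains to check (C). In case (1), Lemma \ref{sharp} applies by \cite[Corollary 1.3]{BB}.

In the other cases, by the stability of quasi-geodesics, it is enough to cover a neighborhood of the boundary by uniform quasi-geodesic rays starting in a compact set. In case (2), Catlin's estimate $k_D(z;v)\ge c|\partial r_z(v)|/\delta(z)$ \cite{Ca} and \eqref{upper} show that the inner normals are such rays. In case (3) we take the rays $t\mapsto q+e^{-2t}(x-q)$, for $q\in\partial D$. The upper bound holds because $\delta\ge\delta(x)e^{-2t}$ along them, and the lower bound comes from a supporting half-space at $q$.
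\end{proof}

Compactness is not automatic in Theorem \ref{main-G}:

\begin{ex}
Attach to the half-line, at each integer $n\ge1$, a path of length $n^2$. Make the resulting tree trivalent by adding loops and pendant edges ending in loops. Glue copies of one hyperbolic pair of pants, with equal boundary lengths, along this graph. We obtain a complete hyperbolic Riemann surface $M$ which is quasi-isometric to the tree, hence Gromov hyperbolic.

Let $z_n$ be a point at the tip of the $n$-th path. Then $K_M(x,z_n)\ge cn^2$, while $(z_n|w)\le Cn$ for all $w$ outside that branch. So (C) fails and $\hat M$ is not compact.
\end{ex}

\section{A strictly convex domain of infinite type}\label{example}

Let $\chi:\R\to[0,\infty)$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi(s)=s-1$ for $s\ge2$. Then $s-1\le\chi(s)\le\max\{s,0\}$. For $z_2=\xi+i\eta$ and $s\ge0$, set
\[
\phi(z_2):=\sum_{j\ge1}\sum_\pm e^{-j}\chi\Big(j^{26}\Big(\pm\eta-\frac{6\xi}j\Big)\Big),\qquad g(s):=\int_0^se^{-1/\tau}\,d\tau.
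\]
The series converges locally uniformly with all derivatives. So $\phi$ is smooth, convex and non-negative, and $\phi(0)=0$. The function $g(|z|^2)$ is smooth on $\C^2$, grows quadratically, and has positive definite real Hessian for $z\ne0$. Hence
\[
D:=\{z\in\C^2:\Re z_1>\phi(z_2)+g(|z|^2)\}
\]
is a bounded convex domain with $C^\infty$ boundary, strongly convex at every boundary point except $0$. For small $\zeta$ with $\Re\zeta>0$, let
\[
u(\zeta):=\Big(\zeta,\frac1{\log(1/\zeta)}\Big),\qquad v(\zeta):=(\zeta,0).
\]

\begin{lem}\label{twodiscs}
There is $\varepsilon>0$ such that $u$ and $v$ map the disc $\{|\zeta-\varepsilon|<\varepsilon\}$ into $D$.
\end{lem}
\begin{proof}
Let $T:=\log(1/|\zeta|)$ be large and write $1/\log(1/\zeta)=\xi+i\eta$. Then $\xi>0$ and $|\eta|\le2\xi/T$. So the terms of $\phi$ with $j\le3T$ vanish at this point, and the others add up to $O(T^{26}e^{-3T})$. Also $g(|u(\zeta)|^2)\le e^{-T^2/2}$.

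Hence $\phi+g(|z|^2)\le|\zeta|^2$ at $u(\zeta)$ for small $\zeta$, and the same is clear at $v(\zeta)$. Finally, $|\zeta|^2<2\varepsilon\Re\zeta$ on the disc.
\end{proof}

\begin{lem}\label{far}
If $t>0$ is small enough, then $K_D(u(t),v(s))\ge\frac12\log\frac1s$ for all $s\in(0,\varepsilon]$.
\end{lem}
\begin{proof}
Let $T(z):=\log(1/\Re z_1)$. Since $\Re z_1>0$ on $D$, the function $T$ is $2$-Lipschitz for $K_D$. Because $\chi(s)\ge s-1$, the affine functions
\[
L_j^\pm(z):=j^{-26}(1+e^jz_1)+\Big(\frac6j\pm i\Big)z_2
\]
have positive real part on $D$. So $|dL_j^\pm|\le2\,\Re L_j^\pm\cdot k_D$. Since $L_j^+-L_j^-=2iz_2$, we get
\begin{equation}\label{horiz}
|dz_2|\le2\Big(2j^{-26}+\frac{6\xi}j\Big)k_D\qquad\text{whenever }1\le j\le T(z).
\end{equation}

Suppose that a geodesic $\gamma:[0,L]\to D$ joins $u(t)$ to $v(s)$, with $L<\frac12\log\frac1s$. Let $T_0:=\log\frac1t$. Comparing with the two endpoints, we have $T(\gamma(l))\ge T_0-2l$ and $T(\gamma(l))\ge2l$. Hence $T(\gamma(l))\ge\theta/3$, where $\theta:=T_0+2l$.

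We use $\theta$ as a parameter and apply \eqref{horiz} with an integer $j\in[\theta/4,\theta/3]$. As long as $\xi\ge0$ along $\gamma$, we obtain almost everywhere
\[
\frac{d\xi}{d\theta}\ge-2\Big(\frac4\theta\Big)^{26}-\frac{24\,\xi}\theta,\qquad\text{that is,}\qquad\frac d{d\theta}(\theta^{24}\xi)\ge-\frac{2\cdot4^{26}}{\theta^2}.
\]
Initially $\xi=1/T_0$. Therefore $\theta^{24}\xi\ge T_0^{23}-2\cdot4^{26}/T_0$, which is positive for small $t$. So $\xi$ never vanishes along $\gamma$. This is impossible, since $\xi=0$ at $v(s)$.
\end{proof}

We conclude with the proof of Theorem \ref{Dd}.

\begin{theo}\label{main-ex}
The sequences $u_n:=u(\varepsilon/n)$ and $v_n:=v(\varepsilon/n)$ converge to $0\in\partial D$. They are admissible and not equivalent, and the point $[\{u_n\}]$ is not closed in $\hat D$.
\end{theo}
\begin{proof}
Denote by $h_u$ and $h_v$ the functions associated with the two sequences. By Lemma \ref{twodiscs} and the inequality $\Re z_1>0$, both $K_D(x,u(s))$ and $K_D(x,v(s))$ equal $\frac12\log\frac1s+O(1)$. Moreover, for $0<s<t\le\varepsilon$, both $K_D(u(t),u(s))$ and $K_D(v(t),v(s))$ are at most $\frac12\log\frac ts+C$. Hence
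\[
h_u(u(t))\le\tfrac12\log t+C,\qquad h_v(v(t))\le\tfrac12\log t+C,
\]
and both sequences are admissible. On the other hand, Lemma \ref{far} gives $h_v(u(t))\ge-C$ for small $t$. So the horospheres of $\{v_n\}$ of small radius contain no horosphere of $\{u_n\}$, and the sequences are not equivalent.

Let $\lambda\in(0,1)$. As in \cite[Section 6]{BG}, we use the self-maps $z\mapsto u_n+\lambda(z-u_n)$ of $D$. They fix $u_n$ and converge to the self-map $z\mapsto\lambda z$. Hence $h_u(\lambda z)\le h_u(z)$ for $z\in D$. Also,
\[
h_v(\lambda u(t))\le h_v(v(\lambda t))+K_D(u(t),v(t)),
\]
and the right-hand side tends to $-\infty$ as $\lambda\to0$. Taking first $t$ and then $\lambda$ small, we get $\inf_D\max\{h_u,h_v\}=-\infty$. By \eqref{conv}, the constant sequence $[\{u_n\}]$ converges to $[\{v_n\}]$.
\end{proof}

This domain satisfies (V) by \cite{Zi2}, and it satisfies (C) by Lemma \ref{sharp}. So only (B) fails. In particular, its big and small horospheres at $0$ do not coincide.

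\end{document}
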